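# Sharp criterion for transport nonuniversality in planar tunneling-percolation networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the conductivity of the square-lattice resistor network near its percolation threshold for an arbitrary distribution of bond conductances. It is expressed through the conductivity of the network of unit resistors, up to constant factors that do not depend on the distribution. The proof is rigorous and uses no scaling hypothesis. It yields a necessary and sufficient condition for universal transport. For the segregated tunneling-percolation model it gives a single formula for the universal, nonuniversal and borderline regimes. If the unit network obeys a pure power law with exponent $t_0$, universality holds exactly when $\langle g^{-1/t_0}\rangle<\infty$, and at the borderline the conductivity is of order $[(p-p_c)/|\ln(p-p_c)|]^{t_0}$.

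## I. INTRODUCTION

A random mixture of conducting and insulating elements carries current only when the conducting fraction $p$ exceeds a threshold $p_c$. Just above it, the conductivity is usually fitted to

$$\sigma\propto(p-p_c)^t. \tag{1}$$

For identical conductors, simulations give $t=t_0\simeq1.31$ in dimension $D=2$ and $t_0\simeq2.0$ in $D=3$ [1]. Kogut and Straley found that the exponent can change if the conductances have a density $h(g)\propto g^{-\alpha}$ at small $g$ [2]. The accepted prediction, due to Straley [3], is

$$t=\max\Big\{t_0,\ (D-2)\nu+\frac1{1-\alpha}\Big\}, \tag{2}$$

where $\nu$ is the correlation-length exponent. It has been derived on hierarchical lattices [4] and to all orders in $6-D$ [5].

Such densities arise from narrow necks [6] and from tunneling [7]. Grimaldi, Maeder, Ryser and Strässler [8] modeled thick-film resistors as lattices of channels, each containing $j$ tunnel junctions. They obtained $h(g)\simeq j(1-\alpha)g^{-\alpha}$ and inferred nonuniversality from Eq. (2). Later work showed that more realistic distributions are not pure power laws, so that nonuniversality may be only apparent [9].

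Equation (2) does not cover these distributions. Being a statement about exponents, it also gives neither the dependence on $j$ nor the behavior where its two branches meet. We know of no published proof of it on a Euclidean lattice. Rigorous work includes exponent inequalities [10] and two recent results for unit resistors. Đanković, Markering, Miller and Yuan obtained the scaling limit of resistances on the triangular lattice at $p_c$, with tightness arguments that also apply to the square lattice [11]. Gu, Hutchcroft and Li proved $t_0=3$ in high dimensions [12].

Here we treat every distribution in $D=2$. Section II states the result and its consequences. Section III derives the resistance estimates that we need, and Sec. IV completes the proof. Section V discusses what remains open, in particular $D=3$.

## II. THE MODEL

Each edge of $\mathbb Z^2$ is open with probability $p=\frac12+\epsilon$, and otherwise closed (insulating). Open edges have independent conductances $g_e\in(0,1]$, with $H(g)=P(g_e<g)$ arbitrary. Let $\sigma(\epsilon)$ be the limiting conductance between opposite sides of a large square. Let $\sigma_0(\epsilon)$ be the same quantity when all $g_e=1$. We write $\asymp$ for equality up to constant factors.

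The channels of Ref. [8] correspond to

$$g^{-1}=\sum_{i=1}^j x_i^{-1/\mu},\qquad \mu=1-\alpha, \tag{3}$$

with $x_i$ independent and uniform on $(0,1)$.

For a general $H$, define

$$I_\epsilon(g)=\int_\epsilon^{1/2}H\big(g\,\sigma_0(\delta)\big)\frac{d\delta}{\delta^2},\qquad g_*(\epsilon)=\sup\{g:I_\epsilon(g)\le1\}. \tag{4}$$

**Theorem.** *There are absolute constants $C$ and $\epsilon_0>0$ such that, for every $H$ and every $0<\epsilon\le\epsilon_0$,*

$$\boxed{\ C^{-1}g_*(\epsilon/C)\ \le\ \frac{\sigma(\epsilon)}{\sigma_0(\epsilon)}\ \le\ C\,g_*(C\epsilon).\ } \tag{5}$$

*Moreover, there is $c>0$ such that, for $A\ge1$ and $A\delta\le\frac12$,*

$$cA^{c}\le\sigma_0(A\delta)/\sigma_0(\delta)\le CA^{C}. \tag{6}$$

The integral has a simple meaning. At the correlation length of $p_c+\delta$, a link of the backbone contains about $1/\delta$ singly connected bonds [13]. If its bonds had conductance $g$, the link would have conductance about $g\sigma_0(\delta)$. Thus $I_\epsilon(g)$ adds up, over all scales, the expected number of these bonds that are weaker than the whole link.

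**Criterion for universality.** We have $\sigma\asymp\sigma_0$ as $\epsilon\to0$ if and only if

$$\int_0^{1/2}H\big(\sigma_0(\delta)\big)\frac{d\delta}{\delta^2}<\infty. \tag{7}$$

Otherwise $\sigma/\sigma_0\to0$.

Indeed, if the integral converges, then $I_0(g)\to0$ as $g\to0$. So $g_*$ is bounded below, while $\sigma\le\sigma_0$ always holds. If it diverges, Eq. (6) and a rescaling of $\delta$ give $I_0(g)=\infty$ for every $g>0$, so $g_*\to0$.

**Tunneling channels.** For $0<\mu<1$ and $g\le1$, Eq. (3) gives

$$1-(1-g^\mu)^j\le H(g)\le jg^\mu/(1-\mu).$$

The lower bound keeps only the largest term of the sum. The upper bound is Markov's inequality for the terms truncated at $1/g$.

For $\epsilon<1/8$, the condition $I_\epsilon(g)\le1$ forces $jg^\mu\le C$. In this range $I_\epsilon(g)\asymp jg^\mu J(\epsilon)$, with $J$ defined below. By Eq. (6), $J(C^{\pm1}\epsilon)\asymp J(\epsilon)$. Hence

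$$\sigma(\epsilon)\asymp\frac{\sigma_0(\epsilon)}{[\,jJ(\epsilon)]^{1/\mu}},\qquad J(\epsilon)=\int_\epsilon^{1/2}\sigma_0(\delta)^\mu\frac{d\delta}{\delta^2}, \tag{8}$$

with constants depending only on $\mu$.

Equations (5)–(8) are unconditional. If $\sigma_0=\epsilon^{t_0+o(1)}$, Eq. (8) implies Eq. (2) for $D=2$. If $\sigma_0\asymp\epsilon^{t_0}$, as in Eq. (1), then criterion (7) reads $\langle g^{-1/t_0}\rangle<\infty$, and

$$j^{1/\mu}\sigma\asymp\begin{cases}\epsilon^{t_0},&\alpha<\alpha_c,\\ [\epsilon/\ln(1/\epsilon)]^{t_0},&\alpha=\alpha_c,\\ \epsilon^{1/(1-\alpha)},&\alpha>\alpha_c,\end{cases}\qquad\alpha_c=1-\frac1{t_0}. \tag{9}$$

**Mixtures.** Let a fraction $f$ of the channels follow Eq. (3) with fixed $j$. Let the rest follow a fixed law satisfying (7). Since $I_\epsilon$ is linear in $H$, we get, uniformly in $f$,

$$\sigma\asymp\sigma_0\,[1+fJ(\epsilon)]^{-1/\mu}. \tag{10}$$

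For $\sigma_0\asymp\epsilon^{t_0}$ and $\alpha>\alpha_c$, the nonuniversal region therefore has width of order $f^{1/(1-\mu t_0)}$. This quantifies, in the plane, the shrinking of the critical region reported in Ref. [8].

## III. RESISTANCES IN THE CRITICAL REGION

### A. Notation and known results

Lengths and their ratios are powers of two. $\Lambda_n(z)$ is the square of half-side $n$ centered at $z$, viewed as a set of faces. For an edge, $\Lambda_n(e)$ is centered at an endpoint. An *$n$-box* is $B=\Lambda_n(z)$ with $z\in n\mathbb Z^2$, and $kB=\Lambda_{kn}(z)$. Diameters refer to the maximum norm.

Edges carry independent uniform labels in $[0,1]$. An edge is open at density $u$ if its label is at most $u$. In this section the resistances $r_e=1/g_e$ are independent of the labels and have any law on $(0,\infty)$.

Join two faces when they share a closed edge, and call the resulting clusters *voids*. The voids of a box are formed using only its own faces. A *stream function* $\psi$ is a function on faces that is constant on voids. Its differences $\nabla_e\psi$ across edges are exactly the divergence-free currents. We write

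$$\mathcal E(\psi;A)=\sum_{e\in A}r_e(\nabla_e\psi)^2,\qquad a_B=\big(\max_B\psi-\min_B\psi\big)^2.$$

We call $\psi$ *$n$-regular* if, for every circuit of adjacent faces with diameter at most $4n$, its values inside lie between its extremes on the circuit.

An edge is *$n$-important* if, when it is open, its two faces lie in different voids of $\Lambda_n(e)$ that both reach the outer layer. This is the alternating four-arm event. Let $\pi(n)$ be its probability at $u=\frac12$, and put $N(n)=n^2\pi(n)$.

A scale $n$ is *critical* for $u\in[\frac14,\frac34]$ if $|u-\frac12|N(m)\le\lambda$ for all $m\le n$. All scales below are critical, and constants may depend on $\lambda$.

We use the FKG and Reimer inequalities, the Russo–Seymour–Welsh (RSW) crossing bounds, and the following standard facts. The first four are in Refs. [14] and the last in Refs. [15].

**(P1)** Four alternating arms cross $\Lambda_n\setminus\Lambda_m$ with probability $\asymp\pi(n)/\pi(m)$. For some $\gamma>0$,

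$$c(n/m)^{2\gamma}\le N(n)/N(m)\le(n/m)^2. \tag{11}$$

**(P2)** Consider an annulus of size $n$ and fixed shape. At $u\ge\frac12+\lambda'/N(n)$ it contains an open circuit with probability tending to one as $\lambda'\to\infty$, uniformly in $n$. The dual statement holds at $u\le\frac12-\lambda'/N(n)$.

**(P3)** Six arms from $m$ to $n$, in the order open, open, dual, open, open, dual, have probability at most $C(m/n)^{2+c}$. In a half-plane, two open arms and one dual arm have probability at most $C(m/n)^{1+c}$. These bounds follow by Reimer's inequality from the universal five-arm and half-plane two-arm exponents.

**(P4)** (Separation and gluing.) For each $\theta>0$, discard suitable sets of configurations of $\Lambda_{2\ell}$ and of $\Lambda_{8\ell}\setminus\Lambda_{4\ell}$, each of probability at most $\theta$. Given any remaining configurations, choose four alternating crossings of $\Lambda_{2\ell}\setminus\Lambda_{3\ell/2}$ and four of $\Lambda_{8\ell}\setminus\Lambda_{4\ell}$. They are joined in pairs with conditional probability at least $c(\theta)$.

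**(P5)** For a fixed range of dependence there is $\theta_0>0$ with the following property. Suppose blocks are bad with probability at most $\theta_0$. Then, except with probability $Ce^{-cM}$, an annulus $M$ blocks wide contains a good circuit, and an $M\times M$ array has $cM$ disjoint good crossings.

Finally, nonnegative variables $Y_B$ attached to $m$-boxes are called *tame* if they depend only on the edges within distance $Cm$, and each moment is bounded uniformly in $B$, $m$ and the densities.

### B. Counting important edges

Fix densities $u'\le u$. An event holds *weakly* if it holds in some configuration between those at $u'$ and $u$. We claim that

$$P(e\text{ weakly }n\text{-important})\le C\pi(n), \tag{12}$$

and that, for $m\le n/8$,

$$P(e\text{ weakly }n\text{-important, not }m\text{-important at }u)\le C(u-u')N(m)\pi(n). \tag{13}$$

The argument is that of Garban, Pete and Schramm [16]. Let $w(m,n)$ be the probability of weak four arms from $m$ to $n$, where $m=0$ refers to an edge and $\pi(0)=1$.

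Suppose the weak event holds, but there are no four arms from $4m$ to $n/4$ at density $u$. Change the intermediate configuration in this smaller annulus to the one at $u$, one edge at a time. Some edge, at distance about $s$, destroys the arms and is therefore weakly $s/4$-important. By independence,

$$w(m,n)\le C\frac{\pi(n)}{\pi(m)}+C(u-u')\sum_s s^2\,w(0,s/4)\,w(m,s/2)\,w(4s,n).$$

If $(u-u')N(n)$ is small, induction upward in $n$ and downward in $m$ gives $w(m,n)\le C\pi(n)/\pi(m)$. Dividing $n$ by a constant removes the smallness condition, which proves (12). The second term, taken for $w(0,4m)$ and multiplied by $w(8m,n)$, gives (13).

We will twice use Rosenthal's inequality in the following form. If a variable $F_{M\ell}$ is bounded by the sum of $CM^2$ translates of a local variable $F_\ell\ge0$ over distinct $\ell$-boxes, then

$$\|F_{M\ell}\|_q\le C_q\big(M^2\langle F_\ell\rangle+M^{2/q}\|F_\ell\|_q\big). \tag{14}$$

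Let $Z_B$ count the weakly $m$-important edges in the $m$-box $B$. It satisfies the hypothesis of (14), and its mean is at most $CN(m)$. For $q$ and $M$ large, $C_qM^{2/q}\le M^\gamma$. Iterating and using (11) shows that $Z_B/N(m)$ is tame.

### C. The local resistance

Let $B$ be an $n$-box, and let $V$ be a void of $2B$ that joins $B$ to the outer layer. Consider functions $\varphi$ on $2B\setminus V$ that are constant on voids and vanish on the outer layer. Define $\mathrm{cap}(V)$ as the minimum of

$$\mathcal E(\varphi;2B\setminus V)+\sum_{e\text{ between }V\cap B\text{ and a face }f\notin V}r_e\,[1-\varphi(f)]^2.$$

This is the cost of carrying a unit current along $V$ through $B$. Put $X_B=\sum_V\mathrm{cap}(V)$, and write $X_n$ when $B=\Lambda_n$.

Now let $V$ be a void of the plane with diameter above $4n$. Define $\varphi_V=1$ on $V$. Elsewhere, let $\varphi_V$ be the maximum of the minimizers belonging to the pieces of $V$ in all $n$-boxes, each extended by zero.

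Then $\varphi_V$ is a stream function that vanishes on all other voids of diameter above $4n$. The squared gradient of a maximum is at most the sum of the squared gradients, so

$$\sum_V\mathcal E(\varphi_V;A)\le\sum_{B:\ 2B\text{ meets }A}X_B. \tag{15}$$

For $M\ge4$, the same construction bounds $X_{M\ell}$ by the sum of $X_B$ over the $\ell$-boxes covering $\Lambda_{M\ell}$.

### D. Bottlenecks

We now show that a resistance which occurs with positive probability at one scale cannot be avoided at larger scales. Assume that

$$P(X_\ell\ge x)\ge\eta. \tag{16}$$

Call an open $\ell$-important edge a *gate* if every stream function on $\Lambda_{K\ell}(e)$ satisfies

$$x(\nabla_e\psi)^2\le K\,\mathcal E(\psi;\Lambda_{K\ell}(e)). \tag{17}$$

The constant $K$ will depend on $\eta$, but not on $\ell$, $x$ or the resistance law.

**Lemma 1.** *Assume (16) and $n\ge KM\ell$. Outside an event of probability $Ce^{-cM}$ determined in $\Lambda_{3n}$, the annulus $\Lambda_{2n}\setminus\Lambda_n$ contains a circuit of faces that crosses only closed edges and gates, and every $n$-regular $\psi$ satisfies*

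$$a_{\Lambda_n}\le\frac{KM^4}{N(n)}\sum_{\text{gates in }\Lambda_{2n}}(\nabla_e\psi)^2. \tag{18}$$

*Step 1: resistive links occur.* Say that a box is a *link* between two of its voids if both reach its outer layer, and every stream function differing by one on them dissipates at least $x/K'$ in the box.

The quantity $\mathrm{cap}(V)$ is a sum over the components $\Omega$ of $\Lambda_{2\ell}\setminus V$. Only those touching both $V\cap\Lambda_\ell$ and the outer layer contribute. Each is a disk, bounded by an arc of $\partial\Lambda_{2\ell}$ and by a simple open path along $V$, which we call its bank. The number of such pairs $(V,\Omega)$ has an exponential tail, by RSW and Reimer. So for $K'$ large, some pair contributes at least $x/K'$ with probability at least $3\eta/4$.

Take $\beta$ small and then $\beta'$ much smaller. At a further cost $\eta/4$, we may assume two properties of every such $\Omega$:

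- Its boundary arc has diameter above $\beta\ell$.
- Each crosscut of diameter at most $\beta'\ell$ has a side of diameter at most $\beta\ell$.

Indeed, a violation near $\partial\Lambda_{2\ell}$ produces three half-plane arms, two from the bank and one from $V$. A violation away from it produces six arms, from two passages of the bank. Both are excluded by (P3) and a union bound.

Condition on $V$ and on the resistances. The contribution of $\Omega$ increases when edges in $\Omega$ are closed. Extend the configuration of $\Omega$ to the plane independently. By RSW, with probability $c(\beta')$ the extension contains a connected net of closed dual edges that cuts the box into cells of diameter at most $\beta'\ell$. By FKG, the expected number of pairs having both a large contribution and a net is at least $c\eta$. This number has bounded second moment, so such a pair exists with probability at least $c(\eta)$.

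Inside the disk $\Omega$, the components of the net and of its complement form a tree under adjacency. Each adjacency lies in one cell, so one of its sides has diameter at most $\beta\ell$. Orient it away from that side and follow the arrows to a sink. The sink cannot be part of a cell, because $\Omega$ would then be small. It is therefore a component of the net that leaves only pieces of diameter at most $\beta\ell$. The void $V'$ containing it thus reaches both the outer layer and $\Lambda_{3\ell/2}$.

Let $\psi=1$ on $V$ and $\psi=0$ on $V'$. Keep $\psi$ on the pieces of $\Omega\setminus V'$ adjacent to $V\cap\Lambda_\ell$, and set it to zero on the rest of $\Omega$. This is a competitor for the contribution of $\Omega$, so $\mathcal E(\psi)\ge x/K'$. Hence the box is a link between $V$ and $V'$, which are separated by the bank.

*Step 2: most important edges are gates.* We show that, for any $\theta>0$, a large enough $K$ gives

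$$P(e\text{ open and }n\text{-important, but not a gate})\le\theta\pi(n),\qquad n\ge K\ell. \tag{19}$$

The argument is in the spirit of the enhancement method [17]. Take $s\gg\ell$ and an open $8s$-important edge $e\in\Lambda_s$. Its faces lie in two different voids of $\Lambda_{3s}$. If some box links pieces of these voids, then $e$ is a gate once $K\ge\max(K',8s/\ell)$. So it suffices to count edges whose two voids have no link.

For $z\in\ell\mathbb Z^2$, let $O_z$ be the following event in $\Lambda_{3s}\setminus\Lambda_{4\ell}(z)$:

- Four alternating arms cross this region, and the configuration is not discarded in (P4).
- Exactly two of its voids join $\Lambda_{4\ell}(z)$ to distance $A\ell$.
- These two have no link farther than $2A\ell$ from $z$.

Suppose $e\in\Lambda_\ell(z)$ has no link and $O_z$ fails. Then either the configuration was discarded or there is a fifth arm. By (P1) and Reimer, this has probability at most $C(\theta+A^{-c})\pi(s)$.

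Given $O_z$, use Step 1 and (P4) to join a link at $z$ to the two dual arms, and its bank to the two open arms. This has probability at least $c(\eta,\theta)$. It creates two distinct voids of $\Lambda_{3s}$ that are linked at $z$ and have no link farther than $2A\ell$ from $z$.

A given pair of voids can play this role for at most $CA^2$ points $z$. The expected number of pairs crossing $\Lambda_{3s}\setminus\Lambda_{2s}$ is bounded. Therefore $\sum_zP(O_z)\le C'$, with $C'$ independent of $s$.

The event $O_z$ is independent of the number of $\ell$-important edges in $\Lambda_\ell(z)$. So the expected number of edges without a link is at most

$$C(\theta+A^{-c})N(s)+CC'N(\ell).$$

Choose $A$ and then $s/\ell$ large, and rename $\theta$. Translation invariance gives (19) at $n=8s$. Independence and (P1) extend it to larger $n$.

*Step 3: circuits through gates.* By (P2), choose $u'$ with $u-u'\le C/N(n)$ such that the middle third of $\Lambda_{2n}\setminus\Lambda_n$ contains a closed dual circuit at density $u'$ with probability close to one. Let $\mathcal D$ be the set of edges with labels in $(u',u]$.

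Take a minimal subset of $\mathcal D$ in the middle third whose closure creates a closed dual circuit in the full annulus. By minimality, all its edges are weakly $n/4$-important. Now apply Markov's inequality three times. With probability as close to one as we wish:

- their number is bounded, by (12);
- they are all $cn$-important at density $u$, by (13);
- they are all gates if $n/\ell$ is large, by (19).

On this event, regularity and the Cauchy–Schwarz inequality give $a_{\Lambda_n}\le C\sum_{\text{gates in }\mathcal D}(\nabla_e\psi)^2$.

Call the box good if this event has probability at least $\frac12$ given the resistances and the configuration at $u$. Boxes are good with probability at least $1-\theta_0$. Each open edge belongs to $\mathcal D$ with probability at most $C/N(n)$. Averaging over $\mathcal D$ gives (18) with $M=1$ for good boxes.

For general $M$, use (P5) to surround $\Lambda_n$ by good $n/M$-boxes. Their circuits intersect and contain the required circuit. Add the oscillations of at most $CM^2$ boxes, and use Cauchy–Schwarz and (11). This proves the lemma. ∎

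Let $Z^*$ be the largest $Z_B$ among the $\ell$-boxes in $\Lambda_{2n}$. Inserting (17) into (18) gives

$$x\,a_{\Lambda_n}\le CM^4\frac{Z^*}{N(n)}\,\mathcal E(\psi;\Lambda_{3n}),\qquad\Big\|\frac{Z^*}{N(n)}\Big\|_q\le C_q\Big(\frac\ell n\Big)^{\gamma}. \tag{20}$$

The second bound follows from $\|Z^*\|_q\le C_q(n/\ell)^{2/q}N(\ell)$ with $q$ large.

### E. Rings and the network of unit resistors

Put $L=K_0n$. Let $G$ be the event that:

- no void crosses $\Lambda_{4L}\setminus\Lambda_{2L}$;
- each of $\Lambda_{2L}\setminus\Lambda_L$ and $\Lambda_{8L}\setminus\Lambda_{4L}$ contains a circuit of faces lying in voids of diameter above $4n$.

By Lemma 1 with $x=0$, the second condition has probability as close to one as we wish when $K_0$ is large. By RSW, $P(G)\ge c$. From now on, $n$ is such that $K_0n$ is critical.

On $G$, fix two such circuits. Let $T$ be the least dissipation of a stream function equal to 1 on the inner circuit and 0 on the outer one. This is the resistance of the ring to a circulating current.

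The minimizer is $n$-regular, as one sees by truncating it inside a circuit. Its gradient vanishes outside $\Lambda_{8L}$. Using $\max_V\varphi_V$ over the voids of the inner circuit as a competitor, we have

$$T\le\sum_BX_B,\qquad\max_Ba_B\ge c, \tag{21}$$

where $B$ runs over the boundedly many $n$-boxes meeting $\Lambda_{8L}$.

For unit resistances at density $u$, write $\mathcal E_0$ for the dissipation and put $R_u(n)=\langle X_n\rangle$.

**Lemma 2.** *For unit resistances, $X_B/R_u(n)$ is tame, and*

$$c(n/m)^\gamma\le R_u(n)/R_u(m)\le C(n/m)^2,\qquad m\le n. \tag{22}$$

*There are tame $Y_B$ such that every $n$-regular $\psi$ and every $n$-box satisfy*

$$a_B\le Y_B\,\mathcal E_0(\psi;3B)/R_u(n). \tag{23}$$

At $p_c$, estimates of this kind are due to Ref. [11]. We need them throughout the critical region.

*Proof.* Let $Q(\ell)$ be the largest $x$ satisfying (16). Apply (20) to the ring minimizer, with $M$ a large constant. Then (21) gives

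$$Q(\ell)\le C_\eta(\ell/n)^\gamma R_u(n),\qquad\ell\le n/C_\eta.$$

For small $\eta$ we have $Q(1)\ge1$, so $R_u(n)\ge cn^\gamma$.

Also $\langle X_\ell\rangle\le Q(\ell)+\eta^{1-1/q}\|X_\ell\|_q$. Take $q>4/\gamma$, then $M$ large, then $\eta$ small. Equation (14) becomes

$$\|X_{M\ell}\|_q\le CM^2Q(\ell)+M^{\gamma/2}\|X_\ell\|_q.$$

Iteration gives $\|X_m\|_q\le C_q(m/n)^\gamma R_u(n)$ for $m\le n/C_\eta$. The subadditivity of $X$ extends this to all $m\le n$, and also gives the upper bound in (22).

By the Paley–Zygmund inequality, (16) now holds with $x=R_u(\ell)/2$ and a fixed $\eta$. Use (20) with $\ell=n/(KM)$, for the smallest $M$ at which the event of Lemma 1 occurs. This $M$ has an exponential tail, and the loss is polynomial in $M$. If no $M$ works, which has probability at most $Ce^{-cn}$, take $Y_B=Cn^3$. This proves (23). ∎

### F. Removing local weights

The current is correlated with the local geometry, so tame factors cannot simply be replaced by their averages. The next lemma does this at the cost of a factor that does not grow with the number of scales. Its role resembles that of Gehring's lemma [18].

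**Lemma 3.** *There is $\pi_0>0$ with the following property. Let $\nabla\psi$ vanish outside $\Lambda_{8L}$, and let $\omega$ be a measure on edges with total mass $|\omega|$. Suppose that boxes of each size $2^km\le n$ satisfy*

$$a_B\le2^{-\gamma k/2}\,Y'_B\,\omega(3B),\qquad P(Y'_B>1)\le\pi_02^{-k}. \tag{24}$$

*Here $Y'_B$ is determined in $3B$, and $Y'_B=\infty$ imposes no condition. Then, for tame $Y_B$ on $m$-boxes,*

$$\sum_BY_Ba_B\le W\Big(1+\max_{n\text{-boxes}}Y'_B\Big)|\omega|, \tag{25}$$

*where $\langle W^2\rangle\le C$ and $W$ does not depend on $\psi$ or $\omega$. Only boxes meeting $\Lambda_{8L}$ are counted.*

*Proof.* Fix $q\ge2$ with $\tau=5^{1/q}<2^{\gamma/2}$. Let $n=2^hm$. Let $A_k$ be the sum of $a_B$ over boxes of size $2^km$, and put $\Sigma=\sum_{k\le h}\tau^kA_k$. Arrange the boxes in a tree in which each parent contains its four children, so that $a_B$ increases toward the root.

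After splitting into finitely many sublattices, we may assume that the $Y_B$ are independent. Suppose $\|Y_B\|_q\le v$, and regard $Y_B$ as a load on $B$. Let each box at height $k$ retain at most $8\tau^kv$ and pass the excess to its parent.

The load at height $k$ has $q$-th moment at most $5^kv^q$. Indeed, if this holds at height $k$, each child passes something on with probability at most $8^{-q}$. The moment then grows by at most the factor $4(1+3\cdot4^{q-1}8^{-q})\le5$. Moving load upward only increases the weighted sum, so

$$\sum_BY_Ba_B\le Cv\,(\Sigma+U\tau^hA_h),\qquad\|U\|_q\le C. \tag{26}$$

Apply (26), starting from height $k$, to the indicators of $Y'_B>1$. Use (24) for the other boxes. This gives

$$\tau^kA_k\le C(\tau2^{-\gamma/2})^k|\omega|+C(\pi_02^{-k})^{1/q}(\Sigma+U_k\tau^hA_h).$$

Sum over $k$. For small $\pi_0$, the term containing $\Sigma$ is absorbed on the left. Finally, $\tau^hA_h\le C|\omega|\max Y'_B$ by (24). Substitution into (26) proves (25). ∎

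By (22) and (23), condition (24) holds for $n$-regular $\psi$ with $\omega=C\mathcal E_0/R_u(m)$ and $C$ large. Hence

$$\sum_{m\text{-boxes}}Y_Ba_B\le W'\,\frac{\mathcal E_0(\psi)}{R_u(m)},\qquad\langle W'\rangle\le C, \tag{27}$$

simultaneously for all $n$-regular $\psi$ whose gradient vanishes outside $\Lambda_{8L}$.

## IV. CONDUCTIVITY OF THE SQUARE LATTICE

### A. Inserting large resistances

Start from a ring of unit resistors at density $p$, on the event $G$. Examine the open edges of $\Lambda_{10L}$ in decreasing order of their labels $u$, down to some $u_0$. Fix a nondecreasing scale $m(u)\le n$, with $K_0m(u)$ critical for $u$. Treat each examined edge as follows:

- Delete it if one of its faces lies in a current void of diameter at most $4m(u)$.
- Otherwise keep it, and give it a resistance $r(u)\ge1$.

Two voids of diameter above $4n$ never merge, so the ring problem stays well defined. A void of diameter at most $4m(u)$ borders no kept edge, because voids grow and $m(u)$ decreases as we proceed. It is therefore also a void at density $u$.

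Let $\psi$ be the current minimizer. Let $\Delta_e$ be the increase of $T$ if $e$ is examined next. It vanishes unless $e$ separates two distinct voids. In that case let $V$ be the smaller one, with diameter $d$.

If $4<d\le4m(u)$, choose $m$ with $4m<d\le8m$. Build $\varphi_V$ at scale $m$ and density $u$. It vanishes on both circuits and on the other face of $e$, and it has no gradient on kept edges. Subtracting a multiple of $\varphi_V$ from $\psi$ cancels the current through $e$. Since $\psi$ is a minimizer, there is no cross term, and

$$\Delta_e\le(\nabla_e\psi)^2\,\mathcal E_0(\varphi_V).$$

By (15), the last factor is at most a tame multiple of $R_u(m)$. The edge is weakly $m$-important for the densities $u$ and $p$. So the edges at this scale contribute at most $N(m)R_u(m)\sum_BY_Ba_B$, with $Y_B$ tame.

If $d\le4$, use the indicator of $V$ instead. These edges contribute at most $CT$ in total.

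If $d>4m(u)$, the edge is kept. It is weakly $m(u)$-important, and $\Delta_e\le r(u)(\nabla_e\psi)^2$.

Each remaining edge is examined at rate $1/u\le4$, and $\mathcal E_0(\psi)\le T$. By (27), the mean rate of increase of $\ln T$ is therefore at most

$$C+C\sum_{m\le m(u)}N(m)\frac{R_u(m)}{R_p(m)}+CN(m(u))\frac{r(u)}{R_p(m(u))}. \tag{28}$$

We first use this to compare different densities. Take $m(u)\equiv n$, and stop at the first examined edge that separates two distinct voids of diameter above $4n$. The mean stopping rate is at most $CN(n)$.

Before stopping, kept edges carry no current. So $\psi$ is a stream function at density $u$, and $R_p$ may be replaced by $R_u$ in (28). The last term is absent, and the rate is at most $CN(n)$.

If $(p-u_0)N(n)$ is small, then with probability at least $P(G)/2$ the process does not stop and $T$ at most doubles. By (21) and (23), this gives $R_{u_0}(n)\le CR_p(n)$. The reverse bound follows from the same two equations, because a stream function at $u_0$ is also one at $p$. A bounded number of such steps yields

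$$R_u(n)\asymp R(n):=R_{1/2}(n). \tag{29}$$

### B. Lower bound on the conductivity

Let $L$ be the first scale with $\epsilon N(L)\ge\lambda_0$. By (P2), choose $\lambda_0$ so that the first condition in $G$ fails with probability at most $\theta_0/4$. Fix $\lambda=4\lambda_0+1$. Then fix $K_0$ so that the second condition also fails with probability at most $\theta_0/4$. Put $n=L/K_0$, which is large when $\epsilon\le\epsilon_0$. Define

$$s_m(b)=N(m)\,P\big(r>bR(m)\big),\qquad S_n(b)=\sum_{m\le n}s_m(b).$$

We claim that

$$S_L(b)\le c\quad\Longrightarrow\quad1/\sigma\le CbR(L). \tag{30}$$

Rescale the resistances so that $b=1$, and realize them as a nondecreasing function of the label. Let $m(u)$ be the largest $m\le n$ for which the resistance exceeds $R(m)$. Edges with no such $m$ have bounded resistance and are not examined. Give kept edges the larger of 1 and their true resistance. Then

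$$\int N(m(u))\,du\le S_L(1),\qquad(p-u)N(m(u))\le S_L(1).$$

The second bound ensures that $K_0m(u)$ is critical for $u$.

Stop if an edge with $m(u)=n$ is kept between distinct voids. By (12), this has probability at most $CS_L(1)$. All other kept edges that carry current have $r(u)\le CR(m(u))$. By (28) and (29), the mean total increase of $\ln T$ before stopping is at most $CS_L(1)$. In the true network, the final stream function dissipates at most $CT$.

So, with probability at least $1-\theta_0$, there is a stream function equal to 1 on $\Lambda_L$ and 0 outside $\Lambda_{8L}$, with dissipation at most $CR(L)$. Call an $L$-box with this property good.

By (P5), a square of side $ML$ has $cM$ disjoint left-right chains of good boxes. For each chain, take the maximum of its functions above the chain, and the value 1 on and below it. This defines a unit current across the square. Each edge is affected by boundedly many boxes. The average of these currents therefore dissipates at most $CM^2R(L)/(cM)^2$, and Thomson's principle gives (30).

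### C. Upper bound on the conductivity

We now prove the converse:

$$S_L(b)\ge C\quad\Longrightarrow\quad1/\sigma\ge cbR(L). \tag{31}$$

In this subsection $n$ ranges over scales up to $L/K_0$, each with its own ring.

Say that $x$ is *attained at scale $m$* if $P(X_m\ge x)\ge\eta$ when all resistances are truncated at $x$. Here $\eta$ is a small absolute constant. By homogeneity and monotonicity, every smaller $x$ is then attained too.

By a second-moment bound, $\Lambda_m$ contains $cN(m)$ open $4m$-important edges with probability at least $c$. If one of them has $r>x$, then $X_m\ge x$. Fix $c_1\le\inf_{m\le n}N(n)/N(m)$. For small $\eta$,

$$N(m)P(r>x)\ge c_1\quad\Longrightarrow\quad x\text{ is attained at }m. \tag{32}$$

The next lemma shows that the contributions of different scales add.

**Lemma 4.** *There are $c_2$ and $K_2$ with the following property. Suppose $bR(m)$ is attained at each $m$ in a set $\mathcal M$ of scales below $n/K_2$. If $s=\sum_{m\in\mathcal M}s_m(b)\ge1$, then $c_2sbR(n)$ is attained at $n$.*

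*Step 1: comparison with unit resistors.* Let $\psi$ be the ring minimizer for any resistances, and let $T_0$ be the value of $T$ for unit resistances. We show that, for $m\le n$,

$$T_0\le R(m)\sum_{m\text{-boxes}}Y_Ba_B,\qquad Y_B\text{ tame}. \tag{33}$$

By Lemma 1 with $x=0$, each $2B\setminus B$ contains a circuit of faces whose voids have diameter at least $m$ divided by a tame variable. Freeze $\psi$ on all these voids and on all voids of diameter above $4m$. Minimize $\mathcal E_0$ over the other values. The result is a competitor for $T_0$.

The minimization inside the circuit around $B$ decouples from the outside. Choose $m'$, with $m/m'$ tame, so that all frozen voids there have diameter above $4m'$. Compare with

$$\psi_{\min}+\max_V\,[\psi(V)-\psi_{\min}]\,\varphi_V.$$

Here $V$ runs over these voids, $\psi_{\min}$ is their least value, and $\varphi_V$ is built at scale $m'$. If $m'<1$, compare with $\psi$ itself. By (15) and Lemma 2, the dissipation in $B$ is at most a tame multiple of $R(m)a_{2B}$. Since $a_{2B}$ is bounded by $C$ times the sum over nearby $m$-boxes, (33) follows.

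*Step 2: current through the gates.* Suppose $x$ is attained at $m$, and truncate the resistances at $x$. Apply Lemma 3 from a base scale $K_1m$, with

$$\omega(A)=\frac C{N(m)}\sum_{\text{gates in }A}(\nabla_e\psi)^2.$$

For $K_1$ large, (24) follows from (18) and (11), with $M$ a large multiple of $k+1$. We take $Y'_B=1$ on the event of Lemma 1, and $Y'_B=\infty$ otherwise.

By (21) and (23), $T_0\ge cR(n)$ except with small probability. Combining this with (25) and (33) gives

$$\sum_{\rm gates}(\nabla_e\psi)^2\ge cN(m)\frac{R(n)}{R(m)}. \tag{34}$$

For $n/m$ large, this holds on $G$ except with probability $P(G)/4$.

*Step 3: raising the truncation level.* Let $T(x)$ be the ring resistance with truncation at $x$. It is concave and increasing, with right derivative

$$T'(x)=\sum_{e:\,r_e>x}(\nabla_e\psi)^2.$$

Raising one resistance by $\Delta\le x$ increases $T$ by at most $x$. It multiplies the current in that edge by $\kappa/(\kappa+\Delta)$, where $\kappa$ is the least dissipation of an allowed variation with unit current through the edge. For a gate, $\kappa\ge x/K$ by (17). Resampling $r_e$ for each edge in turn therefore gives, for $y\ge2x$,

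$$\big\langle T'(x);\,G,\,T(x)<y\big\rangle\ge\frac{P(r>x)}{(1+K)^2}\Big\langle\sum_{\rm gates}(\nabla_e\psi)^2;\,G,\,T(x)<\frac y2\Big\rangle. \tag{35}$$

Put $y=c_3sbR(n)$ and $\bar x=\max_{\mathcal M}bR(m)$. By (22), $\bar x/y$ is as small as we wish once $K_2$ is large.

Suppose that $P(G,\,T(\bar x)\ge y/2)<P(G)/2$. For $m\in\mathcal M$ and $x\in[bR(m)/2,\,bR(m)]$, Eq. (34) bounds (35) below by $cs_m(b)R(n)/R(m)$. These intervals have bounded overlap, and the integral of the left side of (35) is at most $y$. Hence $y\ge csbR(n)$, which is false for small $c_3$.

So $T(\bar x)\ge y/2$ with probability at least $P(G)/2$. By (21), $X_n\ge cy\ge\bar x$ with probability at least $\eta$. The choice of $\eta$ needed here depends only on $P(G)$ and the number of boxes in (21). ∎

We next show, by induction on $n$, that for suitable constants

$$S_n(b)\ge C_1\quad\Longrightarrow\quad c_0bR(n)\text{ is attained at }n. \tag{36}$$

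First suppose that $s_m(b)\ge1$ for some $m\le n$. If $m\le n/K_2$, use (32) and Lemma 4 with $\mathcal M=\{m\}$. Otherwise apply (32) at scale $n$ with $x=bR(m)\ge cbR(n)$. These two cases fix $c_0\le1$, independently of $C_1$.

Now suppose that all $s_m(b)<1$. Choose constants $A_1$ and $A_2\ge1$ with $N(A_1m)\ge4N(m)$ and $R(A_1m)\le A_2R(m)$ for all $m$. Then

$$S_{A_1m}(b/A_2)\ge4S_m(b).$$

Let $m_0$ be the first scale with $S_{m_0}(b)\ge C_1/4$. Let $\mathcal M$ consist of the scales from $A_1m_0$ to $n/K_2$, and put $b'=c_0b/A_2$. By induction, $b'R(m)$ is attained at every $m\in\mathcal M$. Moreover, for $C_1$ large,

$$\sum_{\mathcal M}s_m(b')\ge\sum_{\mathcal M}s_m(b)\ge\tfrac34C_1-1-\log_2(A_1K_2)\ge\tfrac12C_1.$$

Lemma 4 now gives (36), provided $C_1\ge2A_2/c_2$.

To deduce (31), take $\ell=L/\max(K,K_0)$. By (11) and (22), $S_L(b)\le CS_\ell(cb)$. So (36) shows that (16) holds with $x=cbR(L)$.

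By Step 3 of Lemma 1, a $K\ell$-box is surrounded, with probability at least $1-\theta_0$, by a circuit whose only open edges are a bounded number of gates. By (P5), an $M\times M$ array contains $cM$ disjoint top-bottom chains of such boxes. A unit left-right current must pass through the gates of every chain. Summing (17) over the chains and using Cauchy–Schwarz gives

$$cM\le CM\sqrt{\mathcal E/x}.$$

Thus $\mathcal E\ge cx$, which is (31).

### D. Proof of the theorem

Apply (30) and (31) to $r\equiv1$, with $b$ a large and a small constant respectively. This gives

$$\sigma_0(\epsilon)\asymp1/R(L),\qquad N(L)\asymp1/\epsilon.$$

For $\delta\ge\epsilon_0$, monotonicity gives $\sigma_0(\delta)\asymp1$. Equation (6) now follows from (11) and (22).

The correspondence $\delta\asymp1/N(m)$ between dyadic values of $\delta$ and $m$ has bounded multiplicity in both directions. Hence

$$cI_\epsilon(c/b)\le S_L(b)\le CI_\epsilon(C/b).$$

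So there is an absolute constant $A$ such that

$$I_\epsilon(g)\le1/A\ \Rightarrow\ \sigma\ge cg\sigma_0,\qquad I_\epsilon(g)\ge A\ \Rightarrow\ \sigma\le Cg\sigma_0. \tag{37}$$

By (6), choose $A'$ with $\sigma_0(\delta)\le A'\sigma_0(\delta/A)$. A change of variables gives $I_{\epsilon/A}(A'g)\ge AI_\epsilon(g)$.

If $g<g_*(\epsilon/A)$, then $I_\epsilon(g/A')\le1/A$. If $g>g_*(A\epsilon)$, then $I_\epsilon(A'g)\ge A$. Inserting these into (37), and decreasing $\epsilon_0$ if necessary, proves (5). ∎

## V. DISCUSSION AND CONCLUSIONS

In the plane, the conductance distribution affects critical transport, up to constants, only through the integral (4). No power-law tail is required. The result therefore also covers channels with interacting grains, unequal grain sizes or finite length, provided different channels are independent.

For example, suppose $\sigma_0\asymp\epsilon^{t_0}$, and cut off a tail $H(g)\asymp g^\mu$ with $\mu t_0<1$ at a smallest conductance $g_0$. Equation (4) shows that $g_*$ stops decreasing at $\epsilon\asymp g_0^\mu$. This locates the return to universality discussed in Refs. [9].

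The logarithm in Eq. (9) can be large in practice. At $\epsilon=10^{-2}$, the borderline expression has logarithmic slope $t_0[1+1/\ln(1/\epsilon)]\simeq1.6$, rather than $1.31$. This may contribute to the imperfect agreement between Eq. (2) and square-lattice simulations noted in Ref. [8].

Two limitations remain. First, we have not proved that $\sigma_0$ is a pure power law. That assumption enters only the explicit forms such as Eq. (9), and not Eqs. (5)–(8) or (10).

Second, the proof relies on planar duality and does not cover the cubic lattice simulated in Ref. [8]. We conjecture that Eq. (5) holds there with $\sigma_0(\delta)$ in Eq. (4) replaced by the link conductance $\delta^{t_0-\nu}$. Universality in three dimensions would then be equivalent to $\langle g^{-1/(t_0-\nu)}\rangle<\infty$, with a factor $[\ln(1/\epsilon)]^{-(t_0-\nu)}$ at $\alpha_c\simeq0.107$.
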